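# Large Deviations of the Reconstruction Overlap in the Semi-supervised Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of semi-supervised community detection depends on which labels are revealed. For the dense stochastic block model, Cui, Saglietti and Zdeborová used the replica method to count the revealed subsets with a given free energy, and left open the corresponding count for the reconstruction overlap. We give an explicit formula for the joint entropy of subsets with prescribed size, free energy and overlap in the two-community model. We prove it in an open neighbourhood of the typical values that does not shrink with the size of the graph. The proof covers every noise level and budget for equal communities, and almost every noise level for unequal ones. It also establishes the earlier replica prediction in this neighbourhood. As a consequence, we obtain the best overlap reachable at a small entropy cost and show that selection by free energy falls strictly short of it.

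## I. Introduction

The edges of a network often give only partial information about its communities. Revealing the labels of some nodes improves the reconstruction, by an amount that depends on the nodes chosen. When labels are costly, one would like to know how much a good choice can gain and how rare good choices are.

The dense stochastic block model (SBM) is a natural setting for this question. Uniformly random choices of the revealed nodes are well understood, through the cavity method [3] and through rigorous formulas for the mutual information [4–6]. In supervised problems, specific selection rules have also been analysed exactly [7, 8].

Following their work on the perceptron [2], Cui, Saglietti and Zdeborová [1] considered all subsets at once. They derived a replica symmetric (RS) prediction for the entropy $\Sigma(n,f)$ of subsets of relative size $n$ and free energy $f$. They observed that $f$ can be a poor proxy for the overlap $m$ with the ground truth, and stated the large deviations of $m$ as an open problem. To our knowledge that problem has remained open, and their prediction has not been proved.

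Here we determine the joint entropy $\Sigma(n,f,m)$. There are two difficulties. First, $m$ is a derivative of a free energy, so the linear response of the estimator becomes an order parameter. Second, a rare subset is correlated with both the labels and the noise, so the Nishimori identities do not apply to its posterior.

We show that all but an exponentially small fraction of subsets have a pure posterior with bounded response, and then apply the cavity method to the subsets themselves. We use the fixed-overlap bound of El Alaoui and Krzakala [9] and the many-replica approach to the Thouless–Anderson–Palmer (TAP) functional due to Subag and to Chen, Panchenko and Subag [10]. We adapt Celentano's proof [12] of the local convexity theorem of Celentano, Fan and Mei [11]. The cavity arguments follow Talagrand [13] and Aizenman, Sims and Starr [14].

Our results are the following.

- We give a formula for $\Sigma(n,f,m)$ in terms of eight scalar order parameters. It contains the two-community formula of [1] as a special case.
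- We prove the formula in a neighbourhood of the typical point. Outside that neighbourhood it is an RS prediction, with the same status as the formula of [1].
- We compute the curvature of $\Sigma$, and deduce the optimal trade-off between overlap and rareness at small entropy cost.

Section II defines the problem, section III derives the formula, and section IV states the theorem. Section V contains the proof, and section VI discusses active learning.

## II. Setting

### A. Community detection in the SBM

The labels $x_1^0,\dots,x_N^0$ are independent with law $P_X=\rho\delta_{x_+}+(1-\rho)\delta_{x_-}$, where $x_+=\sqrt{(1-\rho)/\rho}$ and $x_-=-1/x_+$. With $\nu=x_++x_-$, both values satisfy $x^2=1+\nu x$.

Fix $p\in(0,1)$ and a noise level $\Delta=1/\lambda$. The entries $Y_{ij}$, $i<j$, of the adjacency matrix are conditionally independent Bernoulli variables with means $p+\sqrt{\lambda p(1-p)/N}\,x_i^0x_j^0$.

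For vectors in $\mathbb R^N$ we write $a\cdot b=N^{-1}\sum_i a_ib_i$ and $\|a\|^2=a\cdot a$. The Frobenius norm $\|\cdot\|_F$ is not normalized. "With high probability" (w.h.p.) refers to $N\to\infty$.

### B. Large deviations of the free energy and the overlap

A revealed subset is encoded by $\sigma\in\{0,1\}^N$. The prior of a node is $P^s$, with $P^0=P_X$ and $P^1=\delta_{x^0}$, and we set $P^\sigma=\bigotimes_iP^{\sigma_i}$. The partition function is

$$
Z(\sigma)=\int P^\sigma(dx)\prod_{i<j}\Big(1+\frac{S_{ij}x_ix_j}{\sqrt N}\Big),\qquad S_{ij}=\frac{\sqrt\lambda\,(Y_{ij}-p)}{\sqrt{p(1-p)}}. \tag{1}
$$

Let $\hat x(\sigma)$ be the mean of the associated posterior, and define

$$
n(\sigma)=\frac1N\sum_i\sigma_i,\qquad f(\sigma)=-\frac1N\ln Z(\sigma),\qquad m(\sigma)=x^0\cdot\hat x(\sigma).
$$

The subset-entropy $\Sigma(n,f,m)$ is $N^{-1}$ times the logarithm of the number of subsets for which these three quantities are within $\delta$ of $(n,f,m)$. The limit is taken in probability, first $N\to\infty$ and then $\delta\to0$. We obtain it from

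$$
\Xi=\sum_\sigma e^{N[-\beta f(\sigma)+\gamma m(\sigma)+\phi n(\sigma)]}. \tag{2}
$$

The ensemble of [1] is the case $\gamma=0$.

### C. Typical subsets

Let

$$
\ell(h,Q)=\ln\int P^s(dx)\,e^{hx-\lambda Qx^2/2},
$$

and let primes on $\ell$ denote derivatives in $h$. Fix a budget $n_0\in(0,1)$. With $s\sim\mathrm{Bernoulli}(n_0)$ and $z\sim\mathcal N(0,1)$, the usual RS potential is

$$
\varphi(t)=\mathbb E\,\ell(\lambda tx^0+\sqrt{\lambda t}\,z,\,t)-\lambda t^2/4,\qquad t\ge0 .
$$

Its derivatives are $\varphi'=\frac\lambda2(\mathbb E\ell'^2-t)$ and $\varphi''=\frac\lambda2(\lambda\mathbb E\ell''^2-1)$. We call $(\rho,\Delta,n_0)$ *regular* if $\varphi$ has a unique maximizer $q_*$ and $\varphi''(q_*)<0$. At $t=q_*$ we then have

$$
q_*=\mathbb E\ell'^2\ge n_0,\qquad \alpha:=\lambda\mathbb E\ell''^2<1 . \tag{3}
$$

For $\rho=1/2$ every $(\Delta,n_0)$ is regular, because $\mathbb E\ell'^2$ is concave in $t$ [4, Lemma 6.1] and positive at $t=0$.

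For any $(\rho,n_0)$, almost every $\Delta$ is regular. Indeed, in the variable $u=\lambda t$ the maximum of $\varphi$ is a supremum of affine functions of $\Delta$, and the maximizer is unique wherever this supremum is differentiable. A degenerate maximum requires $\Delta$ to be a critical value of $u\mapsto\mathbb E\ell'^2/u$, and these form a null set by Sard's lemma.

## III. Replica computation

Subsections A and B are rigorous. Subsection C uses replicas to find the formula, and the proof will rely only on its definitions.

### A. The overlap as a ratio of partition functions

Insert a factor $e^{N\epsilon\,x^0\cdot x}$ in (1). Denote the resulting partition function, measure and mean by $Z_\epsilon(\sigma)$, $\mu_{\sigma,\epsilon}$ and $\hat x_\epsilon(\sigma)$. For $\epsilon\neq0$ put

$$
\Xi_\epsilon=\sum_\sigma e^{N\phi n(\sigma)}Z_0(\sigma)^{b_0}Z_\epsilon(\sigma)^{b_\epsilon},\qquad b_\epsilon=\frac\gamma\epsilon,\quad b_0=\beta-\frac\gamma\epsilon . \tag{4}
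$$

The function $\epsilon\mapsto\ln Z_\epsilon$ is convex, with derivative $Nm(\sigma)$ at zero. Hence $\Xi$ lies between $\Xi_{-\epsilon}$ and $\Xi_\epsilon$. It suffices to evaluate (4) at fixed $\epsilon$, in a range of $(\beta,\gamma,\phi)$ that does not shrink as $\epsilon\to0$.

### B. Channel universality

As in [4, 5], we replace the graph by a Gaussian model. Let $W$ be a GOE matrix with $\mathbb EW_{ij}^2=(1+\delta_{ij})/N$, and replace the product in (1) by $e^{N\mathcal H(x)}$, where

$$
\mathcal H(x)=\frac{\sqrt\lambda}2\,x\cdot Wx+\frac\lambda2(x^0\cdot x)^2-\frac\lambda4\|x\|^4 . \tag{5}
$$

To justify this, condition on $x^0$. Then $S_{ij}$ has mean $\lambda x_i^0x_j^0/\sqrt N$ and variance $\lambda+O(N^{-1/2})$, and the matrix $(S_{ij}^2-\lambda)$ has norm $O(\sqrt N)$ w.h.p. Uniformly in $x$, the logarithm of the product is therefore

$$
\sum_{i<j}\frac{S_{ij}x_ix_j}{\sqrt N}-\frac{\lambda N}4\|x\|^4+O(\sqrt N).
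$$

After the error is dropped, the $k$-th derivative of $\ln\Xi_\epsilon$ in $S_{ij}$ is $O(N^{-k/2})$ at fixed $\epsilon$. Its conditional variance is thus $O(N)$. Replacing the $S_{ij}$ one at a time by Gaussians changes its conditional mean by $O(\sqrt N)$.

We work with (5) from now on, and use freely that $\|W\|_{\rm op}\le3$ w.h.p.

Deleting a node multiplies $Z_\epsilon$ and $\Xi_\epsilon$ by factors with bounded positive and negative moments over $W$, by Jensen's inequality. This has two consequences.

- Exposing the nodes one at a time gives $\operatorname{Var}\ln\Xi_\epsilon=O(N)$.
- $\mathbb E_W\ln Z_0(\sigma)$ has bounded differences in $(x_i^0,\sigma_i)$. With Gaussian concentration, it follows that for i.i.d. $\sigma_i$, fixed deviations of $N^{-1}\ln Z_0(\sigma)$ from its mean have exponentially small probability.

### C. RS ansatz and free entropy

Treat $b_0$ and $b_\epsilon$ as integers and replicate $\Xi_\epsilon$. Each copy of $\sigma$ then carries $b_j$ spin replicas of type $j\in\{0,\epsilon\}$. Put $\boldsymbol e_j=(1,j)^T$. The RS ansatz has parameters $\boldsymbol m\in\mathbb R^2$ and symmetric $2\times2$ matrices $\boldsymbol Q\succeq\boldsymbol q\succeq0$.

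A replica of type $j$ has overlap $\boldsymbol e_j^T\boldsymbol m$ with $x^0$. Distinct replicas of types $j,l$ have overlap $\boldsymbol e_j^T\boldsymbol Q\boldsymbol e_l$ if they share $\sigma$, and $\boldsymbol e_j^T\boldsymbol q\boldsymbol e_l$ otherwise. Thus index 1 refers to the estimator $\hat x_0$ and index 2 to its response $(\hat x_\epsilon-\hat x_0)/\epsilon$.

Two Hubbard–Stratonovich transformations, as in [1], decouple the replicas. They introduce independent $\boldsymbol\xi,\boldsymbol\eta\sim\mathcal N(0,I_2)$ and the field

$$
\boldsymbol h=\big(\lambda\boldsymbol m+(0,1)^T\big)x^0+\sqrt\lambda\,\big(\boldsymbol q^{1/2}\boldsymbol\xi+(\boldsymbol Q-\boldsymbol q)^{1/2}\boldsymbol\eta\big). \tag{6}
$$

Define $U$, the vector $X\in\mathbb R^2$ and the matrix $B$ by

$$
U=\phi s+\sum_jb_j\,\ell(\boldsymbol e_j^T\boldsymbol h,\boldsymbol e_j^T\boldsymbol Q\boldsymbol e_j),\qquad
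\boldsymbol e_j^TX=\ell'(\boldsymbol e_j^T\boldsymbol h,\boldsymbol e_j^T\boldsymbol Q\boldsymbol e_j),\qquad
B=\begin{pmatrix}\beta&\gamma\\ \gamma&\epsilon\gamma\end{pmatrix}.
$$

Note that $B=\sum_jb_j\boldsymbol e_j\boldsymbol e_j^T$ and $\nabla_{\boldsymbol h}U=BX$. Counting pairs of replicas and sending the number of copies of $\sigma$ to zero gives

$$
\Phi_\epsilon=T+\mathbb E_{x^0,\boldsymbol\xi}\ln\sum_{s=0,1}\mathbb E_{\boldsymbol\eta}\,e^{U}, \tag{7}
$$

$$
T=-\frac\lambda2\boldsymbol m^TB\boldsymbol m+\frac\lambda4\sum_jb_j(\boldsymbol e_j^T\boldsymbol Q\boldsymbol e_j)^2-\frac\lambda4\operatorname{tr}\big[(B\boldsymbol Q)^2-(B\boldsymbol q)^2\big].
$$

### D. Saddle-point equations

Let $\langle\cdot\rangle$ be the average over $(s,\boldsymbol\eta)$ reweighted by $e^U$. By Gaussian integration by parts, (7) is stationary when

$$
\boldsymbol m=\mathbb E\,x^0\langle X\rangle,\qquad \boldsymbol Q=\mathbb E\langle XX^T\rangle,\qquad \boldsymbol q=\mathbb E\,\langle X\rangle\langle X\rangle^T . \tag{8}
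$$

All these expressions extend smoothly to $\epsilon=0$. There, with $\ell$ evaluated at $(h_1,Q_{11})$ and $\tilde h=h_2-\lambda\nu Q_{12}$,

$$
U=\phi s+\beta\ell+\gamma(\tilde h\,\ell'-\lambda Q_{12}),\qquad X=(\ell',\ \tilde h\,\ell'')^T, \tag{9}
$$

and the free entropy is

$$
\begin{aligned}
\Phi={}&-\frac\lambda2(\beta m_1^2+2\gamma m_1m_2)+\frac\lambda4(\beta Q_{11}^2+4\gamma Q_{11}Q_{12})\\
&-\frac\lambda4\operatorname{tr}\big[(B\boldsymbol Q)^2-(B\boldsymbol q)^2\big]+\mathbb E\ln\sum_{s=0,1}\mathbb E_{\boldsymbol\eta}\,e^U .
\end{aligned} \tag{10}
$$

## IV. Results

Put $\phi_0=\ln\frac{n_0}{1-n_0}$. We call $\theta=(\beta,\gamma,\phi-\phi_0)$ the *tilt*.

**Theorem.** *Let $(\rho,\Delta,n_0)$ be regular. There is an open neighbourhood $\mathcal U$ of $\theta=0$ with the following properties.*

1. *Equations (8)–(9) have a unique smooth branch of solutions on $\mathcal U$ with $m_1=Q_{11}=q_*$ at $\theta=0$.*
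2. *For $\theta\in\mathcal U$, $N^{-1}\ln\Xi$ converges in probability to the value $\Phi(\beta,\gamma,\phi)$ of (10) on this branch.*
3. *The map $\theta\mapsto(n,f,m)=(\partial_\phi\Phi,-\partial_\beta\Phi,\partial_\gamma\Phi)$ is a diffeomorphism from $\mathcal U$ onto a neighbourhood of $(n_0,-\varphi(q_*),q_*)$, on which*

$$
\Sigma(n,f,m)=\Phi+\beta f-\gamma m-\phi n . \tag{11}
$$

Differentiating (10) and integrating by parts gives $n=\mathbb E\langle s\rangle$ and $m=m_1$.

At $\gamma=0$, only $m_1,Q_{11},q_{11}$ enter (10), and (8) reduces to Eqs. (48)–(50) of [1]. The theorem therefore proves their prediction near the top of the entropy curves, for both signs of $\beta$. (Their Eq. (44) contains a factor $1/P_X(x^0)$ that is absent from their saddle-point equations and from (10).)

The overlap reported in [1] is the most common one at given $(n,f)$. Formula (11) also counts the subsets with other overlaps.

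## V. Proof of the RS assumption

Subsections A–C control the posterior of individual subsets. Subsections D–F treat the ensemble of subsets. Constants may depend on $(\rho,\Delta,n_0)$.

### A. A TAP representation valid for all subsets

Let $\pi=\bigotimes_i\pi_i$ be any product measure whose factors are supported in a fixed bounded interval. Consider (5) with $x^0\sim\pi$, and define

$$
\varphi_\pi(t)=\frac1N\sum_i\mathbb E\ln\int\pi_i(dx)\,e^{(\sqrt{\lambda|t|}z+\lambda tx_i^0)x-\lambda|t|x^2/2}-\frac{\lambda t^2}4 .
$$

The following is the bound of [9], for non-identical priors.

**Lemma 1.** *For a closed set $I$ and $\delta>0$, except with exponentially small probability uniformly in $\pi$,*

$$
\frac1N\ln\int_{x\cdot x^0\in I}e^{N\mathcal H}\,d\pi\le\sup_I\varphi_\pi+\delta .
$$

*For $t\geq0$, each summand of $\varphi_\pi(-t)$ is at most the corresponding summand of $\varphi_\pi(t)$.*

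*Proof.* Cover the possible overlaps in $I$ by finitely many short intervals. On the one around $t\in I$, replace $\frac\lambda2(x^0\cdot x)^2$ by $\lambda t\,x^0\cdot x-\lambda t^2/2$, with a small error.

Interpolate between the Gaussian processes $\sqrt{\lambda|t|}\sum_iz_ix_i$ and $\frac{N\sqrt\lambda}2x\cdot Wx$, each with half its variance subtracted. The derivative of the mean restricted free entropy is a two-replica average of

$$
\frac{\lambda|t|}2\,x\cdot x'-\frac\lambda4(x\cdot x')^2\le\frac{\lambda t^2}4 .
$$

Drop the restriction at the decoupled end. Gaussian concentration and Hoeffding's inequality give the first claim.

The difference between the summands at $t$ and $-t$ is the relative entropy between the law of $\sqrt{\lambda t}\,x_i^0+z$ and its reflection. This gives the second claim. ∎

For $a\in\mathcal C=[x_-,x_+]^N$, let $\pi_a$ be the product measure on $\{x_\pm\}^N$ with mean $a$. Its variances are $v_i=1+\nu a_i-a_i^2$, with average $V$. The TAP functional is

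$$
F(a)=\frac{\sqrt\lambda}2a\cdot Wa+\frac\lambda2(x^0\cdot a)^2-\frac\lambda4(V+\|a\|^2)^2+\frac\lambda4V^2-\frac1N\mathrm{KL}(\pi_a\|P_X^{\otimes N}).
$$

For a probability measure $\mu$ on $\{x_\pm\}^N$ with mean $a_\mu$, set

$$
\mathcal G(\mu)=\mu(\mathcal H)-\frac1N\mathrm{KL}(\mu\|P_X^{\otimes N}),\qquad \iota(\mu)=\frac1N\|\operatorname{Cov}_\mu\|_F .
$$

We call $\mu$ *pure* if $\iota(\mu)=o(1)$. Let $\mathcal C_\sigma$ be the face of $\mathcal C$ on which $a_i=x_i^0$ whenever $\sigma_i=1$. For $\mu$ supported on $\mathcal C_\sigma$,

$$
\mathcal G(\mu)+\epsilon\,x^0\cdot a_\mu=\frac1N\Big[\ln Z_\epsilon(\sigma)+\sum_i\sigma_i\ln P_X(x_i^0)-\mathrm{KL}(\mu\|\mu_{\sigma,\epsilon})\Big]. \tag{12}
$$

Let $\bar\pi_a$ be $\pi_a$ translated to have mean zero. Given $\lambda'>\lambda$, call $a$ *admissible* if $\varphi_{\bar\pi_a}\le0$ when $\lambda$ is replaced by $\lambda'$.

**Lemma 2.** *For every $\delta>0$, the following hold w.h.p.*

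*(a) Every $\mu$ satisfies $\mathcal G(\mu)\le F(a_\mu)+\delta+C_\delta\,\iota(\mu)$.*

*(b) For every admissible $a$ there is $\mu\ll\pi_a$ with $\|a_\mu-a\|\le\delta$ and $\mathcal G(\mu)\ge F(a)-\delta$.*

*Proof.* For $b\in\mathcal C$ and $y=x-b$, define

$$
\mathcal B(\mu,b)=\frac{\sqrt\lambda}2\mu(y\cdot Wy)-\frac\lambda4\mu(\|y\|^4)-\frac1N\mathrm{KL}(\mu\|\pi_b).
$$

The functions $x^0\cdot x$, $\|x\|^2$ and $\|y\|^2$ are affine on $\{x_\pm\}^N$, so their variances under $\mu$ are $O(\iota)$. The chain rule for relative entropy then gives

$$
\mathcal G(\mu)=F(a_\mu)+\mathcal B(\mu,b)+\frac1N\mathrm{KL}(\pi_{a_\mu}\|\pi_b)+O\big(\iota+\|a_\mu-b\|\big). \tag{13}
$$

(a) Divide $\mathcal C$ into equal cubes of side about $\delta$. For a centre $b$ and $y^j=x^j-b$, the integral

$$
\int\exp N\Big[\frac{\sqrt\lambda}2\sum_{j\le k}y^j\cdot Wy^j-\frac\lambda4\sum_{j,l\le k}(y^j\cdot y^l)^2\Big]\,d\pi_b^{\otimes k}
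$$

has expectation one over $W$. By Markov's inequality and a union bound, w.h.p. it is at most $(C/\delta)^N$ for all centres.

Take the centre nearest to $a_\mu$, and use $\mu^{\otimes k}$ as a trial measure in the Gibbs variational principle. This gives

$$
\mathcal B(\mu,b)\le\frac{\lambda k}4(\iota+\delta^2)^2+\frac1k\ln\frac C\delta .
$$

The $\chi^2$ bound gives $\mathrm{KL}(\pi_{a_\mu}\|\pi_b)=O(\delta N)$. Choose $k=\lceil1/\delta\rceil$, apply (13), and rename $\delta$.

(b) Fix an admissible $b$. Draw $y^0\sim\bar\pi_b$ and observe $W'=W+\sqrt\lambda\,y^0y^{0T}/N$. Let $\mu$ be the posterior of $b+y^0$, and let $Z'$ be the likelihood ratio of $W'$ against the GOE.

By the I-MMSE identity, $N^{-1}\mathbb E\ln Z'$ is nonnegative and convex in $\lambda$, with derivative $\mathbb E\|\mu(yy^T)\|_F^2/(4N^2)$. By Lemma 1, its value at $\lambda'$ is $o(1)$. Hence $\|\mu(yy^T)\|_F=o(N)$ w.h.p., uniformly in $b$. In particular, $\mu$ is pure and $\|a_\mu-b\|=o(1)$.

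Evaluated at $W'$, the quantity $\mathcal B(\mu,b)$ equals $N^{-1}\ln Z'$. This is at least $-N^{-1/2}$ w.h.p., because $Z'$ is a likelihood ratio. If $\mu$ is kept fixed and the matrix is moved by $O(1)$ in Frobenius norm, $\mathcal B(\mu,b)$ changes by $o(1)$.

Since $\|W'-W\|_F=O(1)$, a set of matrices $W$ of probability at least $1/2$ admits such a trial measure, and so does its Frobenius $L$-neighbourhood for any fixed $L$. By Gaussian isoperimetry, that neighbourhood has probability at least $1-e^{-NL^2/4}$.

Now choose a fine net of the admissible points in the relative interior of each face of $\mathcal C$. These nets have $e^{O(N)}$ points in total, so a union bound applies for large $L$. Equation (13) and the uniform continuity of $F$ finish the proof. ∎

### B. Local concavity

**Lemma 3.** *Let the $\sigma_i$ be i.i.d. Bernoulli$(n_0)$. There are $\lambda'>\lambda$ and $c_0,r_0>0$ such that, for each $\delta>0$, w.h.p. some $a^\circ\in\mathcal C_\sigma$ has the following properties.*

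*(a) Both $x^0\cdot a^\circ$ and $\|a^\circ\|^2$ are within $\delta$ of $q_*$, and $F(a^\circ)\ge\varphi(q_*)+n_0\mathbb E\ln P_X(x^0)-\delta$.*

*(b) Every point of the ball $\{a\in\mathcal C:\|a-a^\circ\|\le r_0\}$ is admissible.*

*(c) $F$ is $c_0$-strongly concave on this ball, for the norm $\|\cdot\|$.*

*Proof.* Put $V_*=1-q_*=\mathbb E\ell''$. Start from $a^{-1}=0$ and an independent $z^0\sim\mathcal N(0,q_*I_N)$, and iterate

$$
a^j=\ell'(\lambda q_*x^0+\sqrt\lambda z^j,q_*),\qquad z^{j+1}=Wa^j-\sqrt\lambda V_*a^{j-1},
$$

with $s=\sigma_i$ in coordinate $i$.

State evolution [15] says that the empirical law of $(x^0,\sigma,z^0,\dots,z^{k+1})$ converges in quadratic Wasserstein distance. In the limit the $z^j$ are centred, jointly Gaussian and independent of $(x^0,s)$. The variable $z^0$ is independent of the others, and $\mathbb Ez^{j+1}z^{l+1}=\mathbb Ea^ja^l$.

All variances equal $q_*$. The covariance recursion fixes $q_*$ and has slope in $[0,\alpha]$, so $\mathbb E(z^{k+1}-z^k)^2\to0$. The limiting Gram matrix of $a^0,\dots,a^k$ is nonsingular, by induction, since each $a^j$ is a nonconstant function of its own $z^j$. We take $a^\circ=a^k$ with $k$ large.

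(a) As $N\to\infty$ and then $k\to\infty$, both overlaps tend to $q_*$. Gaussian integration by parts gives

$$
a^k\cdot Wa^k\to2\sqrt\lambda V_*q_*,
$$

$$
\frac1N\mathrm{KL}(\pi_{a^k}\|P_X^{\otimes N})\to\lambda q_*^2+\lambda V_*q_*-\frac{\lambda q_*}2-\mathbb E\ell-n_0\mathbb E\ln P_X(x^0).
$$

Substitution into $F$ proves the claim.

(b) For $t\geq0$, write $\varphi_{\bar\pi_a}(t)=N^{-1}\sum_i\psi_{a_i}(\lambda t)-\lambda t^2/4$. Independent Gaussian observations of strengths $\lambda q_*$ and $\lambda t$ are equivalent to one of strength $\lambda(q_*+t)$. Differentiating in $t$ and using the orthogonality of increments of the posterior mean gives

$$
\mathbb E\,\psi_{a^k}(\lambda t)-\lambda t^2/4=\varphi(q_*+t)-\varphi(q_*)\le-ct^2 ,
$$

where the inequality follows from regularity.

Because the priors are centred, $\psi_a(u)/u^2$ extends continuously to $[x_-,x_+]\times[0,\infty]$. The strict bound therefore survives a small change of the empirical law of $a$ and a small increase of $\lambda$.

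(c) Take $a$ in the ball and in the interior of $\mathcal C$, and take $\|w\|=1$. With $M=x^0\cdot w$ and $A=a\cdot w$, the second derivative of $F$ along $w$ is

$$
F''=\sqrt\lambda\,w\cdot Ww+\lambda M^2+2\lambda A^2-2\lambda\nu A\,(\mathbf 1\cdot w)-\lambda V-\frac1N\sum_i\frac{w_i^2}{v_i}.
$$

We first remove $W$, following [12]. Split $w=w_\parallel+w_\perp$ with $w_\parallel=\sum_{j\le k}c_ja^j$. State evolution and integration by parts give $a^l\cdot Wa^j=a^l\cdot z^{j+1}+z^{l+1}\cdot a^j+o(1)$. Thus, uniformly in $w$,

$$
w\cdot Ww=2w\cdot\sum_jc_jz^{j+1}+w_\perp\cdot Ww_\perp+o(1).
$$

Conditionally on the iterates, $W$ is a GOE on their orthogonal complement. The increments of $w_\perp\cdot Ww_\perp$ have smaller variances than those of $2\|w_\perp\|\,g\cdot w_\perp$, where $g\sim\mathcal N(0,I_N)$ is independent. By the Sudakov–Fernique inequality and Gaussian concentration, we may bound $\sup_{a,w}F''$ by replacing $w\cdot Ww$ with $2w\cdot G$, where

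$$
G=\sum_jc_jz^{j+1}+\|w_\perp\|\,g .
$$

Define

$$
\chi=\sqrt\lambda\,G+\lambda M(x^0-a)+\lambda A(2a-\nu\mathbf 1),\qquad L=(M-A)^2+A^2 .
$$

Completing the square, for any small $\vartheta>0$ the comparison expression satisfies

$$
2w\cdot\chi-\frac1N\sum_i\frac{w_i^2}{v_i}-\lambda V-\lambda L\ \le\ \frac1N\sum_i\frac{v_i\chi_i^2}{1-\vartheta v_i}-\vartheta-\lambda V-\lambda L . \tag{14}
$$

At fixed $k$, the vector $G$ has finitely many bounded coefficients, so state evolution applies uniformly in $w$. Its limiting law is standard Gaussian, so $\chi^2$ is uniformly integrable, uniformly in $k$. Up to errors that vanish as $r_0\to0$ and $k\to\infty$, we may therefore evaluate (14) with

$$
a=\ell',\qquad v=\ell'',\qquad G=Az/q_*+\sqrt{1-A^2/q_*}\;g' .
$$

Here $A^2\le q_*$, $z\sim\mathcal N(0,q_*)$ is the noise in the argument of $\ell$, and $g'$ is an independent standard Gaussian.

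Set $y=x^0-a$ and $c_4=\mathbb E\ell''''$, and note that $\ell'''=v(\nu-2a)$. Integration by parts and Bayes' rule in the scalar channel give

$$
\begin{aligned}
&\mathbb Evz^2=q_*V_*+\lambda q_*^2c_4, &&\mathbb Evzy=-\sqrt\lambda q_*\mathbb Ev^2, &&\mathbb Evz(\nu-2a)=\sqrt\lambda q_*c_4,\\
&\mathbb Evy^2=\mathbb Ev^2, &&\mathbb Evy(\nu-2a)=0, &&\mathbb Ev(\nu-2a)^2=c_4+2\mathbb Ev^2 .
\end{aligned}
$$

Hence $\mathbb Ev\chi^2=\lambda V_*+\lambda\alpha L$. Also $\mathbb Ev^2\chi^2\le\alpha+CL$. The right side of (14) is therefore at most

$$
-(1-\alpha)(\lambda L+\vartheta)+C(\vartheta L+\vartheta^2),
$$

up to the errors above. Choose $\vartheta$ small, then $r_0$ small and $k$ large. Strong concavity extends to the boundary of $\mathcal C$ by continuity. ∎

### C. Rigidity of atypical subsets

**Proposition 4.** *There is $K$ such that every $r>0$ admits $c>0$ with the following property. Fix $0<|\epsilon|\le c$. W.h.p. over $(W,x^0)$, all $\sigma$ outside a set of Bernoulli$(n_0)$ probability $e^{-cN}$ are rigid, meaning that*

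$$
\iota(\mu_{\sigma,0})+\iota(\mu_{\sigma,\epsilon})=o(1),\qquad \|\hat x_\epsilon-\hat x_0\|\le K|\epsilon|,\qquad |x^0\cdot\hat x_0-q_*|+\big|\|\hat x_0\|^2-q_*\big|\le r .
$$

*The $o(1)$ is uniform in $\sigma$. The statement also holds along any sequence $\lambda_N\to\lambda$.*

*Proof. Step 1: typical subsets.* Draw $\sigma$ from the Bernoulli law. Lemmas 2(b) and 3, with (12), give $N^{-1}\ln Z_0\ge\varphi(q_*)-\delta$ w.h.p. for each $\delta>0$. By section III B, the failure probability is exponentially small.

Apply Lemma 1 with $\pi=P^\sigma$, conditionally on $\sigma$ and the revealed labels. By Hoeffding's inequality, $\varphi_\pi$ concentrates exponentially, uniformly on bounded sets. Its limit equals $\varphi(t)$ for $t\ge0$ and is at most $\varphi(|t|)-2\lambda n_0|t|$ for $t<0$. Its only maximizer is thus $q_*$.

Consequently $N^{-1}\ln Z_0\to\varphi(q_*)$, and $\mathbb E\mu_{\sigma,0}(|x\cdot x^0-q_*|>r')$ is exponentially small for each $r'>0$. The Nishimori identity holds for this independent $\sigma$. With Markov's inequality it gives, w.h.p.,

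$$
\mu_{\sigma,0}^{\otimes2}\big(|x\cdot x'-q_*|>r'\big)\le e^{-c'N}.
$$

Suppose $\mu$ and $\mu'$ have relative entropy at most $\delta N$ with respect to $\mu_{\sigma,0}$. By the entropy inequality, $\mu\otimes\mu'$ gives this event mass at most $2\delta/c'+o(1)$. The same holds for $\mu\otimes\mu$ and $\mu'\otimes\mu'$. For small $\delta$, all three inner products of the means are within $2r'$ of $q_*$, so $\|a_\mu-a_{\mu'}\|^2\le8r'$.

Take for $\mu'$ the trial measure at $a^\circ$ from Lemma 2(b). We conclude that, for each $r_1>0$, there is $\delta>0$ such that w.h.p.

$$
\mu\text{ supported on }\mathcal C_\sigma,\quad \mathcal G(\mu)\ge\mathcal G(\mu_{\sigma,0})-\delta\quad\Longrightarrow\quad\|a_\mu-a^\circ\|\le r_1 . \tag{15}
$$

Choose $r_1$ much smaller than $r$ and $r_0$. Call $\sigma$ *good* if it has a point $a^\circ$ satisfying Lemma 3 and (15).

*Step 2: nearby subsets.* By Fubini's theorem, w.h.p. the good subsets have Bernoulli probability at least $1/2$. By concentration of product measures, all subsets outside a set of probability $e^{-cN}$ lie within Hamming distance $\delta'N$ of a good one, where $c=c(\delta')>0$.

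Let $\sigma'$ be such a subset and $\sigma$ a good neighbour. Overwriting at most $\delta'N$ spins by their true values moves a measure from either face to the other. This changes its mean and its value of $\mathcal G$ by $O(\sqrt{\delta'})$. The source term in (12) is $O(\epsilon)$.

Take $\delta'$ and $\epsilon$ small. Then (15) shows that, for $j\in\{0,\epsilon\}$, every $\mu$ with $\mathrm{KL}(\mu\|\mu_{\sigma',j})=o(N)$ has $\|a_\mu-a^\circ\|\le2r_1$.

*Step 3: purity and response.* The pinning lemma [16] says that any measure on $\{x_\pm\}^N$ has a set of at most $\sqrt N$ coordinates such that conditioning on their values gives $\mathbb E\iota^2=O(N^{-1/2})$. Apply it to $\mu_{\sigma',j}$. The conditioned measures have average relative entropy $O(\sqrt N)$ with respect to $\mu_{\sigma',j}$. Apart from total weight $o(1)$, they are therefore pure and have relative entropy $o(N)$.

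Let $a_j$ maximize $F_j(a)=F(a)+j\,x^0\cdot a$ on the intersection of $\mathcal C_{\sigma'}$ with the ball of Lemma 3. Each such conditioned measure $\mu$ has its mean in this convex set, by Step 2. Lemma 2(a), equation (12) and Lemma 2(b) give

$$
F_j(a_\mu)\ge\mathcal G(\mu)+j\,x^0\cdot a_\mu-o(1)\ge F_j(a_j)-o(1).
$$

Strong concavity forces $\|a_\mu-a_j\|=o(1)$. By the law of total covariance, $\mu_{\sigma',j}$ is itself pure, with mean $a_j+o(1)$.

Strong concavity also gives $\|a_\epsilon-a_0\|\le|\epsilon|\,\|x^0\|/c_0$, which is the response bound. The overlap bounds follow from Step 2 and Lemma 3(a). Finally, replacing $\lambda$ by $\lambda_N$ changes $\mathcal H$ uniformly by $o(1)$, which does not affect Steps 2 and 3. ∎

### D. The untilted equations

Associate with $\sigma$ the $N\times2$ matrix $\mathsf X(\sigma)$ with columns $\hat x_0$ and $(\hat x_\epsilon-\hat x_0)/\epsilon$. For two subsets $\sigma^1,\sigma^2$, collect their overlaps in

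$$
R=(\boldsymbol m^1,\boldsymbol m^2,\boldsymbol Q^1,\boldsymbol Q^2,\boldsymbol q),\qquad
\boldsymbol m^a=\frac{\mathsf X(\sigma^a)^Tx^0}N,\quad \boldsymbol Q^a=\frac{\mathsf X(\sigma^a)^T\mathsf X(\sigma^a)}N,\quad \boldsymbol q=\frac{\mathsf X(\sigma^1)^T\mathsf X(\sigma^2)}N .
$$

For rigid subsets, $R$ lies in a compact set $\mathcal D$ independent of $\epsilon$. It is defined by a bound on the entries, positivity of the $4\times4$ Gram matrix, and $|m_1^a-q_*|+|Q_{11}^a-q_*|\le r$.

Given $R$, take Gaussian fields $\boldsymbol h^a$ with means $(\lambda\boldsymbol m^a+(0,1)^T)x^0$, covariances $\lambda\boldsymbol Q^a$ and cross-covariance $\lambda\boldsymbol q$. Take independent $s^1,s^2\sim\mathrm{Bernoulli}(n_0)$, and define

$$
O=(x^0X^1,\ x^0X^2,\ X^1X^{1T},\ X^2X^{2T},\ X^1X^{2T}),\qquad \mathcal T(R)=\mathbb EO .
$$

At zero tilt, (8) is the equation $R=\mathcal T(R)$ restricted to those $R$ that are symmetric in the two copies.

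**Lemma 5.** *For $\epsilon=0$, small $r$ and a large enough bound on the entries, $\mathcal T$ has exactly one fixed point $R^0$ in $\mathcal D$. It is symmetric and satisfies $0\prec\boldsymbol q\prec\boldsymbol Q$, and $I-\nabla\mathcal T(R^0)$ is invertible.*

*Proof.* The equations are triangular, and we solve them in order.

The pair $(m_1,Q_{11})$ is mapped to $(\mathbb Ex^0\ell',\mathbb E\ell'^2)$. At the fixed point $(q_*,q_*)$ the Jacobian is

$$
J=\begin{pmatrix}\alpha+\tau&-\tau\\2\tau&\alpha-2\tau\end{pmatrix},\qquad\tau=\lambda\mathbb E\,\ell''\ell'^2 .
$$

The first column follows by direct differentiation. Each row sums to $\alpha$, because both components equal $\mathbb E\ell'^2$ on the diagonal $m_1=Q_{11}$. The eigenvalues $\alpha$ and $\alpha-\tau$ are less than one, so this fixed point is isolated.

The next equation is its linearization, $(m_2,2Q_{12})^T=J\,(m_2+\Delta,\,2Q_{12})^T$. Its unique solution has

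$$
\lambda m_2=\frac{2\alpha}{1-\alpha}-\frac{\alpha-\tau}{1-\alpha+\tau}>0 .
$$

The equation for $Q_{22}$ is affine with slope $\alpha$. By Cauchy–Schwarz it preserves $[Q_{12}^2/Q_{11},\infty)$, so its solution lies there.

Finally, take $q_{11}$, then $q_{12}$ and $q_{21}$, then $q_{22}$. Each equation involves only earlier variables and its own, in which its slope is $\lambda\mathbb E[\ell''^{\,1}\ell''^{\,2}]\in[0,\alpha]$. This proves uniqueness and invertibility. Existence of a symmetric $\boldsymbol q$ follows from Brouwer's theorem on $\{0\preceq\boldsymbol q\preceq\boldsymbol Q\}$.

It remains to prove strict positivity. If $c^T(\boldsymbol Q-\boldsymbol q)c=0$, then $c^TX$ does not depend on $s$. If $c^T\boldsymbol qc=0$, then $c^T\langle X\rangle=0$.

Since $q_{11}\ge m_1^2>0$, we can send $\boldsymbol\xi$ to infinity along a line so that $h_1\to\pm\infty$. Then $X_2\to0$, while $X_1\to x_\pm$ for $s=0$. In either case this forces $c_1=0$. As $X_2=0$ for $s=1$, either case then gives $c_2m_2=0$, so $c=0$. ∎

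By the implicit function theorem, (8) has a unique solution $R^*$ near $R^0$ for small $(\theta,\epsilon)$, and it is smooth in these parameters. This proves part 1 of the theorem.

Put $\Psi(R)=[\mathcal T(R)-R]-[\mathcal T(R^*)-R^*]$. Invertibility near $R^0$ and compactness away from it give $c_1>0$ such that, for all small $(\theta,\epsilon)$,

$$
|\Psi(R)|\ge c_1|R-R^*|\qquad(R\in\mathcal D). \tag{16}
$$

### E. Concentration of the overlaps

Let $\langle\cdot\rangle_N$ denote the average over independent subsets drawn with the weights in (4).

**Proposition 6.** *There are $\theta_0,\epsilon_0>0$ such that $\mathbb E\langle|R-R^*|^2\rangle_N\to0$ whenever $|\theta|\le\theta_0$ and $0<|\epsilon|\le\epsilon_0$. This also holds along any sequence $\lambda_N\to\lambda$.*

*Proof.* Both $N^{-1}\ln Z_0$ and $(N\epsilon)^{-1}\ln(Z_\epsilon/Z_0)$ are bounded uniformly in $\sigma$ and $\epsilon$. The subset measure thus has density at most $e^{C|\theta|N}$ with respect to the Bernoulli law. If $C\theta_0<c$, Proposition 4 shows that non-rigid subsets have weight $o(1)$.

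*Adding a node.* The first $N$ nodes of a system of size $N+1$ and signal strength $\lambda_N(N+1)/N$ form our system. Let $(s,x^0)$ now refer to the new node, and let $g\sim\mathcal N(0,I_N)$ be its normalized couplings. Given its spin $y$, the old Gibbs weight is multiplied, up to negligible terms, by

$$
\exp\Big[y\Big(\sqrt{\lambda/N}\,g^Tx+\big(\lambda M(x)+j\big)x^0\Big)-\frac\lambda2y^2\|x\|^2\Big],
$$

where $M(x)$ is the overlap of the old spins with their labels.

For a pure measure, the average of this factor differs by $o(1)$ in $L^2(g)$ from its value at $x=\hat x_j$. Indeed, expanding the square and integrating over $g$ leaves continuous functions of overlaps, and these concentrate.

Thus the new node has field

$$
\boldsymbol h(\sigma)=\big(\lambda\boldsymbol m(\sigma)+(0,1)^T\big)x^0+\sqrt{\lambda/N}\,\mathsf X(\sigma)^Tg .
$$

Up to $o(1)$, its row of $\mathsf X$ is $X$, and the subset weight is multiplied by $e^U$, both evaluated at $(\boldsymbol h(\sigma),\boldsymbol Q(\sigma))$.

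The old means change by $o(1)$, because any probability density $D$ satisfies $\|\mu(Dx)-\mu(x)\|^2\le\iota(\mu)\,\mu(D^2)$. At fixed $\epsilon$, all reweighting factors have bounded positive and negative moments. We may therefore make these replacements inside expectations, and restrict $\langle\cdot\rangle_N$ to rigid subsets.

In the enlarged system, $R$ is the average of $O$ over the nodes. Write $\omega=e^{U-\phi_0s}$, with $s\sim\mathrm{Bernoulli}(n_0)$, and extend $\Psi$ from $\mathcal D$ to a bounded continuous function. Symmetry between the nodes gives

$$
\mathbb E\Big\langle\Psi(R)^T\,\mathbb E'\Big[(O-R)\frac{\omega^1\omega^2}{\langle\mathbb E_s\omega\rangle_N^2}\Big]\Big\rangle_N=o(1), \tag{17}
$$

where $\mathbb E'$ averages over the variables of the new node.

*Comparison with the RS field.* Set $R_t=tR+(1-t)R^*$, and use these parameters in the mean field, in $U$ and in $X$. Take the centred field to be $\sqrt t$ times the cavity one plus $\sqrt{1-t}$ times that of (6) at $R^*$. All replicas share $\boldsymbol\xi$, and each has its own $(s,\boldsymbol\eta)$. Define

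$$
\mathcal E_t=\mathbb E'\Big[(O_t-R_t)\Big(\frac{\omega_t^1\omega_t^2}{\langle\mathbb E_{s,\boldsymbol\eta}\omega_t\rangle_N^2}-1\Big)\Big].
$$

The inner expectation in (17) is $\mathcal T(R)-R+\mathcal E_1$. Equations (8) say that $\mathcal T(R^*)-R^*+\mathcal E_0=0$. Therefore

$$
\mathbb E\langle|\Psi(R)|^2\rangle_N=-\mathbb E\langle\Psi(R)^T(\mathcal E_1-\mathcal E_0)\rangle_N+o(1). \tag{18}
$$

All derivatives of $\ell$ of positive order are bounded. Writing the difference quotients in $U$ and $X$ as integrals of derivatives gives the following bounds, *uniformly in $\epsilon$*:

- $X$ and its first two derivatives in $(\boldsymbol h,\boldsymbol Q)$ are bounded by $C(1+|\boldsymbol h|)$.
- $\omega$ and $1/\omega$ are bounded by $Ce^{C|\boldsymbol h|}$.
- $\omega-1$ and the first two derivatives of $\omega$ are bounded by $C|\theta|e^{C|\boldsymbol h|}$.

Differentiate $\mathcal E_t$ and integrate by parts. The denominator produces at most two further replicas. Each resulting term contains one entry of $R(\sigma^a,\sigma^b)-R^*$ with $1\le a<b\le4$. It also contains either a derivative of $\omega$ or the second factor in $\mathcal E_t$.

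By rigidity, the fields have means and variances bounded independently of $\epsilon$. Hölder's inequality, with Jensen's inequality for the denominators, then yields

$$
\langle|\mathcal E_1-\mathcal E_0|^2\rangle_N\le C^2|\theta|^2\langle|R-R^*|^2\rangle_N .
$$

Combining this with (16) and (18) gives $(1-C|\theta|/c_1)\,\mathbb E\langle|\Psi(R)|^2\rangle_N\le o(1)$. Take $\theta_0<c_1/C$ and apply (16) again. ∎

### F. Free entropy and subset-entropy

*Proof of part 2.* Let $A_N(\lambda)=\mathbb E\ln\Xi_\epsilon$ and $\lambda_N=\lambda N/(N+1)$. The cavity calculation, the same interpolation and Proposition 6 give

$$
A_{N+1}(\lambda)-A_N(\lambda_N)\to\mathbb E\ln\sum_s\mathbb E_{\boldsymbol\eta}e^U .
$$

Write $\mu_j^a=\mu_{\sigma^a,j}$. Gaussian integration by parts gives

$$
\begin{aligned}
\frac{A_N'}N=\mathbb E\Big\langle&\frac12\sum_jb_j\,\mu_j^1\big[(x^0\cdot x)^2\big]-\frac14\sum_jb_j\,(\mu_j^1\otimes\mu_j^1)\big[(x\cdot x')^2\big]\\
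&+\frac14\sum_{j,l}b_jb_l\,(\mu_j^1\otimes\mu_l^1-\mu_j^1\otimes\mu_l^2)\big[(x\cdot x')^2\big]\Big\rangle_N .
\end{aligned}
$$

By purity and Proposition 6, this tends to $-T/\lambda$ along any sequence of signal strengths converging to $\lambda$. The mean value theorem gives $A_N(\lambda_N)-A_N(\lambda)\to T$.

Hence $A_{N+1}(\lambda)-A_N(\lambda)\to\Phi_\epsilon$, and so $A_N/N\to\Phi_\epsilon$. By section III B, $N^{-1}\ln\Xi_\epsilon\to\Phi_\epsilon$ in probability for the SBM. Since $\Xi$ lies between $\Xi_{\pm\epsilon}$ and $\Phi_{\pm\epsilon}\to\Phi$, part 2 follows. ∎

*Proof of part 3.* Part 2 and Chernoff's bound show that, under the weights (2), the triple $(n,f,m)(\sigma)$ concentrates exponentially at $(\partial_\phi\Phi,-\partial_\beta\Phi,\partial_\gamma\Phi)$. Within distance $\delta$ of this point, the weights are constant up to $e^{O(\delta N)}$. This gives (11). It remains to show that the Hessian of $\Phi$ at $\theta=0$ is positive definite.

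Put $\tilde U=U-\phi_0s$, which is linear in $\theta$. The part of (10) that is linear in $\theta$ is stationary in the order parameters at $R^0$, by (8). Their $O(\theta)$ displacement therefore contributes only at third order, and

$$
\theta^T\nabla^2\Phi(0)\,\theta=\mathbb E\operatorname{Var}_{s,\boldsymbol\eta}\tilde U-\frac\lambda2\operatorname{tr}\big[(B\boldsymbol Q)^2-(B\boldsymbol q)^2\big], \tag{19}
$$

evaluated at $R^0$.

Consider two copies of the untilted single-node variables that share $x^0$ and have field cross-covariance $\lambda\boldsymbol k$. Let $s^2=s^1$ with probability $t$, and let them be independent otherwise. The argument of Lemma 5 gives a unique solution $\boldsymbol k_t$, Lipschitz in $t$, of

$$
\boldsymbol k=\mathbb E\,X^1X^{2T},\qquad 0\preceq\boldsymbol k\preceq\boldsymbol Q . \tag{20}
$$

Its endpoints are $\boldsymbol k_0=\boldsymbol q$ and $\boldsymbol k_1=\boldsymbol Q$.

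Define $\Lambda(t,\boldsymbol k)=\mathbb E\,\tilde U^1\tilde U^2-\frac\lambda2\operatorname{tr}(B\boldsymbol k)^2$. Since $\nabla_{\boldsymbol h}\tilde U=BX$, its derivative in $\boldsymbol k$ is $\lambda B(\mathbb EX^1X^{2T}-\boldsymbol k)B$, which vanishes at $\boldsymbol k_t$. Thus (19) equals

$$
\Lambda(1,\boldsymbol Q)-\Lambda(0,\boldsymbol q)=n_0(1-n_0)\int_0^1\mathbb E_{\boldsymbol k_t}\big[\delta U^1\,\delta U^2\big]\,dt, \tag{21}
$$

where $\delta U=\tilde U|_{s=1}-\tilde U|_{s=0}=\phi-\phi_0-\beta D_f+\gamma D_m$, with

$$
D_f=\ell|_{s=0}-\ell|_{s=1},\qquad D_m=\tilde h\,(x^0-\ell'|_{s=0}).
$$

The integrand in (21) is continuous. It is nonnegative, being the mean square of a conditional expectation. At $t=1$ it equals $\mathbb E(\delta U)^2$.

Suppose this vanishes. Since $\boldsymbol Q\succ0$, we can vary $h_2$ at fixed $h_1$, which forces $\gamma=0$. Varying $h_1$ then forces $\beta=0$, and so $\phi=\phi_0$. The Hessian is therefore positive definite, and the inverse function theorem completes the proof. ∎

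### G. Stability at larger tilts

This subsection is heuristic and is not used elsewhere. Under a shift of $\boldsymbol h$, the Jacobian of $\langle X\rangle$ is

$$
\Theta=\langle\nabla_{\boldsymbol h}X\rangle+\big(\langle XX^T\rangle-\langle X\rangle\langle X\rangle^T\big)B .
$$

Suppose the subsets form clusters with a small excess overlap $E$. A cluster then shares an extra field of covariance $\lambda E$, which regenerates the excess overlap $\lambda\mathbb E[\Theta E\Theta^T]$. Replica symmetry requires this linear map to have spectral radius at most one. The same argument within one posterior requires $\lambda\mathbb E\langle\ell''^2\rangle\le1$.

Both conditions hold strictly at zero tilt, by (3). We expect (10) to need replica symmetry breaking where either fails.

## VI. Consequences for active learning

Let $H$ be the binary entropy. With $D=(D_f,D_m)^T$ and the two copies in (20), define

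$$
\Gamma=n_0(1-n_0)\int_0^1\operatorname{Cov}_{\boldsymbol k_t}(D^1,D^2)\,dt,\qquad \varrho=\frac{\Gamma_{fm}}{\sqrt{\Gamma_{ff}\Gamma_{mm}}}.
$$

Up to the sign convention for $f$, the matrix $\Gamma$ is the Schur complement of the $\phi$ entry in (21). Hence $\Gamma\succ0$ and $|\varrho|<1$. For $u=(f+\varphi(q_*),\,m-q_*)^T$, the theorem gives

$$
\Sigma(n_0,f,m)=H(n_0)-\tfrac12u^T\Gamma^{-1}u+O(|u|^3).
$$

Consider a randomized selection rule that may depend on the graph and even on all the labels. Say that it has *cost* at most $\delta$ if, on each instance, its output has mean size $n_0N+o(N)$ and Shannon entropy at least $N(H(n_0)-\delta)-o(N)$. Uniform sampling has cost zero.

**Corollary.** *At a regular point, the following hold as $N\to\infty$ and then $\delta\to0$.*

*(a) The largest mean overlap at cost at most $\delta$ is $q_*+\sqrt{2\Gamma_{mm}\delta}+O(\delta)$.*

*(b) A rule that maximizes $(+)$ or minimizes $(-)$ the mean free energy at the same cost has mean overlap $q_*\pm\varrho\sqrt{2\Gamma_{mm}\delta}+O(\delta)$.*

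*Proof.* Put $w=(-\beta,\gamma)^T$ and choose $\phi$ so that $n=n_0$. The ensemble (2) then has $u=\Gamma w+O(|w|^2)$ and cost $\frac12w^T\Gamma w+O(|w|^3)$. By the Gibbs variational principle, it is asymptotically optimal for (a) with $\beta=0$, and for (b) with $\gamma=0$. Any other optimal rule has relative entropy $o(N)$ with respect to it, and hence the same limiting overlap, by exponential concentration. Eliminating $w$ gives both claims. ∎

At small cost, selection by free energy thus achieves only the fraction $|\varrho|<1$ of the available gain. For equal communities this holds at every noise level and every budget. The simulations of [1], which concern the extreme subsets, showed a gap between the two criteria only below a critical budget.

## VII. Conclusions

We obtained the joint entropy of revealed subsets as a function of their size, free energy and reconstruction overlap in the dense two-community SBM. We proved the formula in a neighbourhood of the typical point, where it also establishes the prediction of [1]. The main step is that all but an exponentially small fraction of subsets have a pure posterior with bounded response.

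The size of the neighbourhood is not explicit, and the theorem does not identify the best subset of a given size. The instability found in [1] suggests that this requires replica symmetry breaking. Models with more communities and sparse graphs also remain open.
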